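\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BO}{{\mathbb O}}
\newcommand{\BS}{{\mathbb S}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\mult}{mult}

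\title[Prolongations of singular varieties]{Prolongations of singular projective varieties of arbitrary degree and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang, and later Fu, Jeong and Zak, used prolongations of infinitesimal automorphisms to characterize the secants of Severi varieties among cubic hypersurfaces with nonzero Hessian and smooth singular locus. We remove the restrictions on the degree and on the Hessian: if an irreducible hypersurface has a nonzero prolongation and its singular locus is smooth and nonlinear, then it is the secant of a Severi variety. In any codimension, a variety with a nonzero prolongation whose singular locus is smooth, irreducible and nondegenerate is the secant variety of that locus. A version for stratified singularities characterizes the determinantal and Pfaffian hypersurfaces of all degrees.
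\end{abstract}

\maketitle

\section{Introduction}

All varieties in this article are complex, irreducible and reduced. For a projective variety $Y\subset\BP W$, let $\wh Y\subset W$ be its affine cone and let $\aut(\wh Y)\subset\mathfrak{gl}(W)$ be the Lie algebra of the group of linear automorphisms of $\wh Y$.

\begin{definition}
Given $A\in\Hom(\Sym^2W,W)$, write $A_{uv}$ for its value at $(u,v)$ and $A_u$ for the endomorphism $v\mapsto A_{uv}$. We call $A$ a \emph{prolongation} of $\aut(\wh Y)$ if $A_u\in\aut(\wh Y)$ for every $u\in W$. The prolongations form a vector space $\aut(\wh Y)^{(1)}$.
\end{definition}

The nonsingular nondegenerate varieties with a nonzero prolongation were classified by Fu and Hwang \cite{FH12,FH18}. The best known singular examples are the secants of the four Severi varieties
$$v_2(\BP^2)\subset\BP^5,\quad \BP^2\times\BP^2\subset\BP^8,\quad \Gr(2,6)\subset\BP^{14},\quad \BO\BP^2\subset\BP^{26}.$$
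Hwang \cite[Theorem 1.6]{Hw} showed that a cubic hypersurface $Y$ is one of these secants provided that its Hessian is nonzero, its reduced singular locus $\Sing(Y)$ is nonsingular, and a certain subspace $\Xi^a_Y\subset\aut(\wh Y)^{(1)}$ is nonzero for some $a\neq\frac14$. Fu, Jeong and Zak \cite{FJZ} weakened the last condition to $\aut(\wh Y)^{(1)}\neq0$. They also showed that neither of the other two conditions can simply be deleted. Both proofs rest on the Gauss map of a cubic, which leaves the following open.

\begin{question}\label{q}
Which varieties with nonsingular singular locus have a nonzero prolongation, if nothing is assumed about the degree, the Hessian or the codimension?
\end{question}

Our main result answers this for hypersurfaces.

\begin{theorem}\label{t.hyp}
Let $Y\subset\BP W$ be an irreducible hypersurface of any degree $d\geq3$. Assume that $\Sing(Y)$ is nonsingular and that $\aut(\wh Y)^{(1)}\neq0$. Then one of the following holds.
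\begin{itemize}
\item[(1)] $d=3$ and $Y$ is the secant variety of a Severi variety.
\item[(2)] $\Sing(Y)$ is a linear subspace and the Hessian of $Y$ vanishes identically.
\end{itemize}
\end{theorem}

Thus the theorem of \cite{FJZ} holds without the word `cubic'. Moreover, the condition on the Hessian serves only to exclude linear singular loci, which is new even for cubics. Case (2) occurs in every degree for hypersurfaces that are not cones (Example \ref{e.Perazzo}). As in \cite{Hw}, the singular locus may be disconnected and its natural scheme structure may be nonreduced.

In arbitrary codimension we prove the following.

\begin{theorem}\label{t.codim}
Let $Y\subset\BP W$ be a variety with $\aut(\wh Y)^{(1)}\neq0$. Assume that $S=\Sing(Y)$ is irreducible, nonsingular and nondegenerate. Then $Y=\Sec(S)$, and $S$ is one of the varieties classified by Fu and Hwang (Theorem \ref{t.FH}).
\end{theorem}

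Determinants of degree at least four have nonzero prolongations, but their singular loci are singular. To include them, we use stratifications.

\begin{definition}\label{d.strat}
An \emph{equimultiple stratification} of $Y$ is a finite partition into nonsingular irreducible locally closed subsets, such that the multiplicity of the closure of each stratum is constant along each stratum. Here the multiplicity of a variety at a point outside it is $0$.
\end{definition}

By Hironaka \cite{Hi}, an algebraic Whitney stratification with connected strata is equimultiple. Let $\sigma_r(S)$ be the closure of the union of the linear spans of $r$ points of $S$, so that $\sigma_2(S)=\Sec(S)$.

\begin{theorem}\label{t.strat}
Let $Y\subsetneq\BP W$ be a variety with $\aut(\wh Y)^{(1)}\neq0$. Assume that $Y$ has an equimultiple stratification in which no stratum lies in a hyperplane. Then $Y$ is the bijective image, under a linear projection, of $\sigma_r(\wt S)$ for some $r\geq1$ and some variety $\wt S$ in {\rm(i)--(iv)} of Theorem \ref{t.FH}.

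The hypersurfaces satisfying these assumptions are exactly the nonsingular quadrics, the determinantal hypersurfaces in the spaces of square or symmetric matrices, the Pfaffian hypersurfaces, and $\Sec(\BO\BP^2)$.
\end{theorem}

We do not know whether it would suffice here to assume that no component of $\Sing(Y)$, $\Sing(\Sing(Y))$, \dots\ lies in a hyperplane. Theorem \ref{t.codim} says that it does when $\Sing(Y)$ is irreducible and nonsingular.

The proofs begin by replacing the given prolongation with a highest weight vector, which is either nilpotent or of Euler type (Section \ref{s.basic}). In Section \ref{s.hyp} we show that for hypersurfaces the nilpotent type forces (2) of Theorem \ref{t.hyp}, while the Euler type forces $Y$ to be a cone or the secant of a nonsingular variety. Theorems \ref{t.codim} and \ref{t.strat} are proved in Sections \ref{s.codim} and \ref{s.strat}. As in \cite{Hw} and \cite{FJZ}, we rely on the classification in the nonsingular case, which is recalled in Section \ref{s.FH}.

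\begin{notation}
Tangent spaces $T_w\wh Y$ are regarded as subspaces of $W$. The span of two vectors is $\langle u,v\rangle$. For subsets $C,C'\subset W$, we write $C+C'$ for the set of sums. For a quadratic map $Q$, the symmetric bilinear map with $Q(x,x)=Q(x)$ is denoted by the same letter. We often use that a cone which is nonsingular at a point of its vertex is a linear space.
\end{notation}

\section{Nonsingular varieties with nonzero prolongations}\label{s.FH}

We collect the results that we need from the literature. Part (1) below is in \cite[Theorem 2.4]{FH12}. Part (2) is \cite[Theorem 7.13]{FH18}, with the descriptions given in \cite[Section 3]{FH12} and \cite[Section 2]{FH18}.

\begin{theorem}\label{t.FH}
Let $S\subsetneq\BP W$ be a nonsingular nondegenerate variety and let $0\neq A\in\aut(\wh S)^{(1)}$.

{\rm(1)} For general $w\in\wh S$, the vector $A_{ww}$ is a nonzero multiple of $w$.

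{\rm(2)} $S$ is one of the following, or a biregular projection of a variety in {\rm(i)} or {\rm(ii)}.
\begin{itemize}
\item[(i)] A Segre variety $\BP^a\times\BP^{a'}$, a Grassmannian $\Gr(2,n)$, a quadric of dimension at least $2$, the spinor variety $\BS_5\subset\BP^{15}$, or $\BO\BP^2$.
\item[(ii)] The variety with affine cone
$$\{(\lambda v^2,v\otimes y):\lambda\in\C,\ v\in V,\ y\in M\}\subset\Sym^2V\oplus(V\otimes M),$$
where $\dim V\geq2$. For $M=0$ this is a Veronese variety.
\item[(iii)] A nonsingular linear section of $\Gr(2,5)$ of codimension $1$ or $2$.
\item[(iv)] A linear section of $\BS_5$ which is the closure of $\{[1:x:x\wedge x]:x\in X\}$, where $X\subset\wedge^2\C^5$ has codimension $1$, $2$ or $3$ and $\BP X$ is transverse to $\Gr(2,5)$.
\end{itemize}
\end{theorem}

\begin{remark}\label{r.facts}
We use these standard properties of the list.
\begin{itemize}
\item[(a)] In (i), the projective automorphism group is transitive on $S$ and on $\Sec(S)\setminus S$. The tangent directions of the lines through a point span the tangent space.
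\item[(b)] In (i) and (ii), every vector in the cone over $\sigma_r(S)$ is a sum of $r$ vectors of $\wh S$. In (ii), this cone is the union of the spaces $\Sym^2V_0\oplus(V_0\otimes M)$ with $\dim V_0\leq r$, as one sees by diagonalizing the first component. For $r\leq k=\dim V$ its codimension is $\binom{k-r+1}{2}+(k-r)\dim M$.
\item[(c)] In (iii) and (iv), $S$ has codimension $3$ and $5$ respectively, and $\Sec(S)=\BP W$ by \cite[II.2.11]{Za}.
\end{itemize}
By (b), (c) and the usual rank formulas for (i), the varieties $\sigma_r(S)$ in (i)--(iv) that are hypersurfaces are those named in Theorem \ref{t.strat}.
\end{remark}

\begin{theorem}[{\cite[Theorem 2.1]{Hw}}]\label{t.Severi}
Let $S\subset\BP W$ be a nonsingular nondegenerate variety with $\aut(\wh S)^{(1)}\neq0$. If $\Sec(S)$ is a hypersurface, then $S$ is a Severi variety.
\end{theorem}

\section{Basic results on prolongations}\label{s.basic}

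Fix a variety $Y\subsetneq\BP W$ with $\aut(\wh Y)^{(1)}\neq0$, and let $G$ be the identity component of the linear automorphism group of $\wh Y$. A subvariety is \emph{invariant} if $G$ preserves it. The use of highest weights below goes back to Cartan and Kobayashi--Nagano \cite{KN}. The two types correspond to the sandwich and non-sandwich extremal elements of a Lie algebra; see \cite{CSUW}.

\begin{proposition}\label{p.types}
There is a nonzero $A\in\aut(\wh Y)^{(1)}$ of one of two types.
\begin{itemize}
\item[(N)] Nilpotent type: $A_uA_v=0$ for all $u,v\in W$.
\item[(E)] Euler type: there are a decomposition $W=\C\oplus X\oplus Z$ and a quadratic map $Q:X\to Z$ with $A_{ww}=(b^2,bx,Q(x))$ for $w=(b,x,z)$.
\end{itemize}
\end{proposition}

\begin{proof}
The Lie algebra $\aut(\wh Y)$ acts on $\aut(\wh Y)^{(1)}$ by $(\varphi\cdot A)_u=[\varphi,A_u]-A_{\varphi(u)}$. Let $\fn$ be the Lie algebra of the unipotent radical of $G$, and fix a Levi factor. Choose $A\neq0$ that is killed by $\fn$ and is a highest weight vector for the Levi factor, of weight $\lambda$.

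We claim that $A_u\cdot A\in\C A$ for all $u$. If not, this fails for a weight vector $u$, of weight $\mu$ say. Then $A_u$ has weight $\lambda+\mu$. Modulo $\fn$ it must be a negative root vector $\mathsf f$, lying in an $\mathfrak{sl}_2$-triple $(\mathsf e,\mathsf h,\mathsf f)$ with $\lambda(\mathsf h)\geq1$. Hence $\mu(\mathsf h)=-2-\lambda(\mathsf h)\leq-3$.

Let $U\subset W$ be the $G$-submodule generated by $u$. Since $\fn U$ is a proper submodule, $u$ is nonzero in $U/\fn U$. So is $v=\mathsf e^3u$, because $\mu(\mathsf h)\leq-3$. From $\mathsf e\cdot A=0$ we get $A_{\mathsf ew}=[\mathsf e,A_w]$ for all $w$. Thus, modulo $\fn$,
$$A_u\equiv\mathsf f,\qquad A_{\mathsf eu}\equiv\mathsf h,\qquad A_{\mathsf e^2u}\equiv-2\mathsf e,\qquad A_v\equiv0.$$
For $w\in U$ we have $A_w(v)=A_v(w)\in\fn U$. Therefore $\mathsf e,\mathsf h,\mathsf f$ all kill the class of $v$ in $U/\fn U$. But a nonzero invariant vector of a finite-dimensional $\mathfrak{sl}_2$-module is never in the image of $\mathsf e$. This proves the claim.

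Write $A_u\cdot A=-\beta(u)A$ with $\beta\in W^*$, and put $u*v=A_{uv}$. Then
$$u*(v*w)-(u*v)*w-v*(u*w)=-\beta(u)\,v*w.$$
Adding the same identity with $u$ and $v$ exchanged gives
\begin{equation}\label{e.extremal}
2A_{u*v}=\beta(u)A_v+\beta(v)A_u.
\end{equation}
If $\beta=0$, this is (N). Suppose $\beta\neq0$. Letting both sides of \eqref{e.extremal} act on $A$ shows that $\beta(u*v)=\beta(u)\beta(v)$. Take $u$ with $\beta(u)=1$ and set $o=u*u$. Then $\beta(o)=1$ and $A_o=A_u$, so $o*o=u*o=u*u=o$. By \eqref{e.extremal}, $2A_o^2=A_o$ on $\ker\beta$. Hence $\ker\beta=X\oplus Z$, where $A_o$ is $\frac12$ on $X$ and $0$ on $Z$. Using \eqref{e.extremal} again, we get $A_z=2A_{o*z}=0$ for $z\in Z$, and $A_{x*x}=0$ for $x\in X$. So $Q(x):=x*x$ lies in $Z$, and (E) holds with $o=(1,0,0)$.
\end{proof}

From now on $A$ is as in Proposition \ref{p.types}. If it is of Euler type, then $2A_o$ and $2A_\xi$ for $\xi\in X$ generate the following elements of $G$:
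$$\rho_t(b,x,z)=(t^2b,tx,z),\qquad \tau_\xi(b,x,z)=(b,\ x+b\xi,\ z+2Q(x,\xi)+bQ(\xi)).$$

\begin{definition}
For $A$ of Euler type, put $\pi(b,x,z)=z-Q(x)/b$ when $b\neq0$. For an irreducible closed cone $C\subset Z$, possibly $0$, let $J(C)\subset W$ be the closure of $\pi^{-1}(C)$. Set $S_Q=\BP J(0)$ and $R=\overline{Q(X)}$.
\end{definition}

The variety $S_Q$ and these actions on it appear in \cite[Section 2]{FH18}. The map $Q$ is the second fundamental form of $S_Q$ at $[o]$, a point whose orbit is dense.

\begin{lemma}\label{l.J}
Let $A$ be of Euler type.
\begin{itemize}
\item[(1)] The map $(b,x,\pi)$ identifies $J(C)\cap\{b\neq0\}$ with $\C^*\times X\times C$. Every subvariety preserved by all $\rho_t$ and $\tau_\xi$, and not contained in $\{b=0\}$, is of the form $\BP J(C)$.
\item[(2)] $J(C)=\overline{\wh S_Q+C}$ and $J(C)\cap Z=\overline{C+R}$. All points of $J(C)$ satisfy $bz-Q(x)\in C$.
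\item[(3)] $\overline{J(C)+\wh S_Q}=J(\overline{C+R})$. In particular $\Sec(S_Q)=\BP J(R)$.
\item[(4)] If $S_Q$ is nondegenerate and $C\neq Z$, then $J(C)$ is singular along $C$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\pi$ is invariant under $\rho_t$ and $\tau_\xi$, and these act transitively on its fibers. This gives (1). Letting $t\to0$ in $\rho_t$ shows that $J(C)\cap Z$ is the projection of $J(C)$ to $Z$. The rest of (2) is clear from the definition. For $w=(b,x,z)$ and $w'=(b',x',Q(x')/b')$ we have
$$\pi(w+w')=\pi(w)+\frac{bb'}{b+b'}\,Q\Big(\frac xb-\frac{x'}{b'}\Big),$$
which with (1) gives (3). Finally $c+\wh S_Q\subset J(C)$ for $c\in C$. So in (4) the Zariski tangent space at $c$ is all of $W$.
\end{proof}

\begin{lemma}\label{l.smooth}
Let $S\subset Y$ be an invariant nonsingular nondegenerate subvariety. Then $A$ is of Euler type and $S=S_Q$. The linearly normal embedding of $S$ is $\wt S=S_{\wt Q}\subset\BP(\C\oplus X\oplus\wt Z)$ for a quadratic map $\wt Q:X\to\wt Z$. It is one of {\rm(i)--(iv)}, and $S$ is its projection from a subspace $L\subset\wt Z$.
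\end{lemma}

\begin{proof}
Since $A\in\aut(\wh S)^{(1)}$, Theorem \ref{t.FH}(1) excludes type (N). By Lemma \ref{l.J}(1), $\wh S=J(C)$ for a nonsingular cone $C$, which must be linear. If $C\neq0$, then $S$ is a nonsingular cone with vertex $\BP C$, hence linear, which is impossible. So $S=S_Q$.

A section of $\mathcal O_S(1)$, divided by $b$, is a polynomial on $S\cap\{b\neq0\}=X$. It has degree at most $2$, because the curves $t\mapsto[1:tx:t^2Q(x)]$ do. All polynomials of degree at most $1$ arise in this way. So $H^0(S,\mathcal O(1))=\C\oplus X^*\oplus\wt Z^*$ with $Z^*\subset\wt Z^*\subset\Sym^2X^*$, and this defines $\wt Q$ and $L$. The variety $\wt S$ has the prolongation $(b^2,bx,\wt Q(x))$ and is linearly normal, so it is one of (i)--(iv).
\end{proof}

\section{Proof of Theorem \ref{t.hyp}}\label{s.hyp}

Let $f$ be an irreducible form of degree $d\geq3$ defining $Y$. Put $\Sigma=\Sing(Y)$, so that $\wh\Sigma=\{df=0\}$, and assume that $\Sigma$ is nonsingular. If $Y$ is a cone, then its Hessian vanishes and $\Sigma$ is a nonsingular cone, so case (2) holds. The theorem therefore follows from the next two propositions.

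\begin{proposition}\label{p.nil}
If $A$ is of nilpotent type, then the Hessian of $f$ vanishes identically and $\Sigma$ is a linear subspace.
\end{proposition}

\begin{proof}
Let $Z\neq0$ be the span of the vectors $A_{uv}$. Then $A_z=0$ for $z\in Z$, so $A_w$ depends only on $w$ modulo $Z$. The unipotent elements $1+A_u$ of $G$ preserve $f$. Hence $df_w(A_{wu})=0$ for all $u,w$. Differentiating twice in $w$ gives
\begin{gather}
d^2f_w(A_{wu},v)+df_w(A_{uv})=0,\label{e.two}\\
d^3f_w(A_{wu},v,v')+d^2f_w(A_{uv'},v)+d^2f_w(A_{uv},v')=0.\label{e.three}
\end{gather}
For $u=w$, equation \eqref{e.two} says that $d^2f_w(A_{ww},\cdot)=0$. So the Hessian vanishes. We draw two conclusions from \eqref{e.three}.
\begin{itemize}
\item[(C1)] If $A_{wu}=0$, then $\partial_vf$ is constant on $w+\C A_{uv}$ for each $v$.
\item[(C2)] If $A_w=0$, then $df$ is constant on $w+Z$.
\end{itemize}
For (C1), apply \eqref{e.three} with $v'=v$ at the points of $w+Z$. For (C2), at each point of $w+Z$ the trilinear form $d^2f(A_{uv},v')$ is symmetric in $u,v$ and skew in $v,v'$, hence zero.

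By (C2) with $w=0$, we have $Z\subset\wh\Sigma$. For $w\in\wh\Sigma$, invariance gives $w+A_w(W)\subset\wh\Sigma$. Together with (C2), this joins each point of $\Sigma\setminus\BP Z$ to $\BP Z$ by a line in $\Sigma$. So $\Sigma$ is connected, and therefore irreducible.

It now suffices to prove that $w+Z\subset\wh\Sigma$ for general $w\in\wh\Sigma$, for then $\Sigma$ is a nonsingular cone with vertex $\BP Z$. By (C2) we may assume $A_w\neq0$. Fix $u\in w+Z$, and take any $v$ with $z:=A_{wv}=A_{uv}\neq0$. Both $Z$ and $\langle w,z\rangle$ lie in $\wh\Sigma$, so $u\in T_z\wh\Sigma$. Since $\wh\Sigma$ is nonsingular at $z$, it contains an arc
$$\gamma(t)=z+tu+t^2u'+\cdots.$$
The points $t^{-1}(1-t^{-1}A_v)\gamma(t)$ also lie in $\wh\Sigma$. Letting $t\to0$, we obtain
\begin{equation}\label{e.limit}
u-A_{u'v}\in\wh\Sigma.
\end{equation}

Suppose $A_{ww}\neq0$, and take $v=w$. Then $A_{u'v}=A_{u'u}$, and applying $1+A_{u'}$ to \eqref{e.limit} gives $u\in\wh\Sigma$.

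Suppose $A_{ww}=0$. As $w$ is general, $A_{\gamma(t)\gamma(t)}=0$ for all $t$. The coefficient of $t^3$ gives $A_{uu'}=0$. By (C1) and \eqref{e.limit},
$$\partial_vf(u)=\partial_vf(u-A_{u'v})=0.$$
This holds for every $v\notin\ker A_w$, and such vectors span $W$. So again $u\in\wh\Sigma$.
\end{proof}

\begin{proposition}\label{p.Euler}
If $A$ is of Euler type and $Y$ is not a cone, then $Y$ is the secant variety of a Severi variety.
\end{proposition}

\begin{proof}
By Lemma \ref{l.J}(1), $\wh Y=J(C)$, where $C\subset Z$ is defined by an irreducible form $g$, of degree $e$ say. With $k=d-e$ and a suitable scaling,
\begin{equation}\label{e.f}
f=b^kg\big(z-Q(x)/b\big)=\sum_{j=0}^e\frac{(-1)^j}{j!}\,b^{k-j}\,\partial_{Q(x)}^{\,j}g(z).
\end{equation}
As $f$ is a polynomial not divisible by $b$, the integer $k$ is the largest $j$ with $\partial^{\,j}_{Q(x)}g\not\equiv0$. If $k=0$, then $f=g(z)$ and $Y$ is a cone. So $1\leq k\leq e$, and $Q\neq0$. Since $d\geq3$, we have $e\geq2$, and hence $\dim Z\geq3$. The $j$-th term of \eqref{e.f} has degree $k+j$ in $(b,x)$. Therefore
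\begin{equation}\label{e.infty}
\BP C\subset\Sigma,\qquad\text{and}\qquad\BP Z\subset\Sigma\ \text{ if }k\geq2.
\end{equation}

Let $C_1=\Sing(C)$, which contains $0$. By Lemma \ref{l.J}(1), $C_1$ is nonsingular, hence linear, and $\BP J(C_1)$ is a connected component of $\Sigma$. Suppose $C_1\neq0$. Then this component is a nonsingular cone with vertex $\BP C_1$. So $J(C_1)$ equals its tangent space $\C\oplus X\oplus C_1$ at $o$. The connected set $\BP C\subset\Sigma$ meets this component, so $C\subset C_1$, which is absurd. Thus $C_1=0$, and $S=S_Q$ is a connected component of $\Sigma$. It meets $\BP Z$ in $\BP R\neq\emptyset$.

\smallskip
{\bf (Case 1)} $k\geq2$. By \eqref{e.infty}, $\BP Z\subset S$, that is, $R=Z$. Then $\partial^e_{Q(x)}g=e!\,g(Q(x))\not\equiv0$. So $k=e$ and $f=g(bz-Q(x))$. Consequently the scheme $\Gamma\subset\BP W$ defined by $bz=Q(x)$ is supported in $\Sigma$. Where $b\neq0$, it coincides with $S$. Its part in $\{b=0\}$ is a cone with vertex $\BP Z\subset S$, so it lies in the component $S$ too. Hence $\Gamma$ is supported on $S$, whose codimension is $\dim Z$. It is therefore a generically reduced complete intersection, and so it is reduced. But at a point of $\BP Z$ the differentials of its equations span only $\C\,db$. As $\dim Z\geq3$, this contradicts the nonsingularity of $S$.

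\smallskip
{\bf (Case 2)} $k=1$. If $e\geq3$, then $\partial^{e-1}_{Q(x)}g\equiv0$, which means $R\subset C_1=0$, a contradiction. So $e=2$ and $g(Q(x))\equiv0$. Thus $\BP C$ meets $S$, and \eqref{e.infty} gives $C=R$. It follows that $S$ is nondegenerate, and $Y=\Sec(S)$ by Lemma \ref{l.J}(3). Since $A\in\aut(\wh S)^{(1)}$, Theorem \ref{t.Severi} finishes the proof.
\end{proof}

\begin{example}\label{e.Perazzo}
For $d\geq3$, consider the following variant of Perazzo's cubic in $\BP^4$:
$$f=x_0^{d-3}(z_0x_0^2+z_1x_0x_1+z_2x_1^2)+x_1^d.$$
It is irreducible, it is not a cone, and its singular locus is the plane $x_0=x_1=0$. It has the prolongation $A_{ww}=(0,0;\,x_1^2,-2x_0x_1,x_0^2)$ for $w=(x_0,x_1;z_0,z_1,z_2)$. So case (2) of Theorem \ref{t.hyp} occurs in every degree, and nondegeneracy cannot be dropped from Theorem \ref{t.codim}.
\end{example}

\section{Proof of Theorem \ref{t.codim}}\label{s.codim}

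By Lemma \ref{l.smooth}, $A$ is of Euler type and $S=S_Q$ is covered by Theorem \ref{t.FH}. We have $\wh Y=J(C)$, and $C$ is nonlinear because $Y$ is singular at $[o]$. By (4) and (2) of Lemma \ref{l.J}, $C\subset\wh S\cap Z=R$. Thus $Y\subset\Sec(S)$, and we must prove equality.

We first pass to $\wt S$. Lift $C$ to a cone $\wt C$ in the cone over $\wt S$, and let $\wt Y=\BP J(\wt C)\subset\Sec(\wt S)$. Since $\BP L\cap\Sec(\wt S)=\emptyset$, the projection $\wt Y\to Y$ is finite. It is birational by Lemma \ref{l.J}(1), so it is an isomorphism over $Y\setminus S$. Lines in $S$ lift to lines in $\wt S$. Hence a secant line of $\wt S$ that is not contained in $\wt S$ does not project into $S$.

It suffices to prove $\wt Y=\Sec(\wt S)$, so we drop the tildes. Now $S$ is one of (i)--(iv), the cone $C\subset R$ is irreducible and nonlinear, and in place of $\Sing(Y)=S$ we have the following.
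\begin{itemize}
\item[$(*)$] If $s\in\wh S$, $c\in C$ and $\langle s,c\rangle\not\subset\wh S$, then $\wh Y$ is nonsingular at general points of $\langle s,c\rangle$.
\end{itemize}
In cases (iii) and (iv) we have $L=0$, so nothing has changed there. Put $B=\{x\in X:Q(x)=0\}\subset\wh S$. It is the cone of tangent directions of the lines of $S$ through $[o]$.

\begin{lemma}\label{l.affine}
Let $c,c'\in C$ satisfy $\langle c,c'\rangle\not\subset C$.
\begin{itemize}
\item[(1)] If $x\in B$ and $c-c'\in Q(x,X)$, then $\langle x,c\rangle\subset\wh S$.
\item[(2)] There are no $x,x'\in B$ with $c-c'=Q(x,x')$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose (1) fails. By $(*)$, after rescaling $x$, the point $w=(0,x,c)$ is a nonsingular point of $\wh Y$. We claim that $c-2Q(x,\xi)\in C$ if and only if $(1,\xi,\zeta)\in T_w\wh Y$ for some $\zeta\in Z$. Indeed, along any arc through $w$ with velocity $(1,\xi,\zeta)$, the function $\pi$ tends to $c-2Q(x,\xi)$. This proves `if'. Along the arc $(t,x+t\xi,c+tQ(\xi))$ it is constant, which proves `only if'.

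By the claim, $C\cap(c+Q(x,X))$ is an affine subspace. It contains $c$ and $c'$, so $\langle c,c'\rangle\subset C$, a contradiction.

If (2) fails, then $x,x'\in T_c\wh S$ by (1). Take an arc in $\wh S$ through $c$ with velocity $x+x'$. The terms of order two in the equation $bz=Q(x)$ of $\wh S$ show that $Q(x+x')=2(c-c')$ is a multiple of $c$. But $c$ and $c'$ are linearly independent.
\end{proof}

Now let $(c,c')\in C\times C$ be general, so that $\langle c,c'\rangle\not\subset C$. Both $\wh S+c'$ and $c+\wh S$ lie in $\wh Y$. Hence, by $(*)$, if $\langle c,c'\rangle\not\subset\wh S$, then
\begin{equation}\label{e.Terracini}
\wh Y\text{ is nonsingular at }c+c'\quad\text{and}\quad T_c\wh S+T_{c'}\wh S\subset T_{c+c'}\wh Y.
\end{equation}
We go through the list.

\smallskip
{\bf (Case i)} The variety $\BP R$ is a component of the fixed locus of $\rho$ on the rational homogeneous space $S$. So it is homogeneous under the centralizer of $\rho$, which preserves $Q$ up to scalars. Since $B$ spans $X$, there are $x,x'\in B$ with $0\neq Q(x,x')=\frac12Q(x+x')\in R$. By homogeneity, every element of $R$ has this form. Lemma \ref{l.affine}(2) then gives $c-c'\notin R$, so \eqref{e.Terracini} applies. By generic smoothness and Remark \ref{r.facts}(a), the addition map on $(\wh S\setminus0)^2$ is a submersion over the cone on $\Sec(S)\setminus S$. Thus $\dim(T_c\wh S+T_{c'}\wh S)=\dim\Sec(S)+1$, and $Y=\Sec(S)$.

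\smallskip
{\bf (Case ii)} As $Q$ is the second fundamental form at a general point, we may take $V=\C v_0\oplus V'$, $o=v_0^2$, and
$$X=V'\oplus M,\qquad Z=\Sym^2V'\oplus(V'\otimes M),\qquad Q(v,y)=(v^2,v\otimes y).$$
Here $y\in M\subset X$ stands for $v_0\otimes y$. Write $c=(\lambda v^2,v\otimes y)$ and $c'=(\lambda'v'^2,v'\otimes y')$ with $v,v'\in V'\setminus0$. By generality, $\lambda$ and $\lambda'$ are both zero or both nonzero. There are four possibilities.

(a) \emph{$v$ and $v'$ are proportional.} After rescaling $c'$, we may assume $v=v'$ and $\lambda=\lambda'$. Then $x=v_0\otimes(y-y')\in B$ satisfies $c-c'\in Q(x,X)$. Lemma \ref{l.affine}(1) gives $x+c\in\wh S$. This forces $\lambda=0$ and $y'\in\C y$, contradicting the independence of $c$ and $c'$.

(b) \emph{$v,v'$ are independent and $\lambda\lambda'\neq0$.} Such pairs form one dense orbit in $\wh S\times\wh S$. It is the orbit under the linear automorphisms coming from ${\rm GL}(V)$ and from $(v^2,v\otimes y)\mapsto(v^2,v\otimes(y+\phi(v)))$, where $\phi\in\Hom(V,M)$. So Terracini's lemma and \eqref{e.Terracini} give $Y=\Sec(S)$.

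(c) \emph{$v,v'$ are independent, $\lambda=\lambda'=0$, and $y,y'$ are independent.} Then \eqref{e.Terracini} applies. Since $C\subset V'\otimes M$, the $\Sym^2V$-component of every point of $\wh Y$ has rank at most one. This component vanishes at the nonsingular point $c+c'$, so the same rank bound holds on $T_{c+c'}\wh Y$. But $(v^2+v'^2,0)\in T_c\wh S+T_{c'}\wh S$, a contradiction.

(d) \emph{$v,v'$ are independent, $\lambda=\lambda'=0$, and $y=y'$.} Again $C\subset V'\otimes M$. Put $u=v-v'$ and $x_t=(u,ty)\in X$, and consider
$$z=(u^2,v\otimes y)=Q(x_0)+c=Q(x_1)+c'.$$
It is not in $\wh S$. Scaling $\Sym^2V$ and $V\otimes M$ separately preserves $\wh Y$, so $(*)$ shows that $z$ is a nonsingular point of $\wh Y$. The arcs $(\epsilon^2,\epsilon x_i,z)$ for $i=0,1$ lie in $\wh Y$. Hence $x_t\in T_z\wh Y$ for every $t$. Take an arc in $\wh Y$ through $z$ with velocity $x_t$, and apply the last assertion of Lemma \ref{l.J}(2) to it. The terms of order two give $\beta z-Q(x_t)\in C$ for some $\beta\in\C$. The $\Sym^2V$-component forces $\beta=1$. So $(v-tu)\otimes y\in C$ for all $t$, contradicting $\langle c,c'\rangle\not\subset C$.

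\smallskip
{\bf (Case iii)} Here $\dim Z=3$ and $\dim C\geq2$, so $Y$ is a hypersurface. Its singular locus is nonsingular, nonlinear and not a Severi variety. This is impossible for a quadric, and in higher degree it contradicts Theorem \ref{t.hyp}.

\smallskip
{\bf (Case iv)} We may take $Z=\wedge^4\C^5$ and $Q(x)=x\wedge x$. A nonzero $s\in Z$ determines a $4$-dimensional subspace $U_s\subset\C^5$. On $X\cap\wedge^2U_s$ we have $Q=\kappa_s\cdot s$, where $\kappa_s$ is the restriction of a nondegenerate quadratic form on the $6$-dimensional space $\wedge^2U_s$. If $\kappa_s$ has rank at least $2$, then $s=Q(x,x')$ for some $x,x'\in B$.

The rank is at least $2$ whenever $X\cap\wedge^2U_s$ has dimension at least $4$. In the remaining case $X$ has codimension $3$ and $\BP B$ is the quintic del Pezzo threefold. This threefold contains no plane, so $\kappa_s=0$ is a conic on it, and distinct points $[s]$ give distinct conics. The double lines among its conics are parametrized by a curve \cite[Proposition 2.2.1]{TZ}. So in all cases $\kappa_s$ has rank at least $2$ outside a subset of $\BP Z$ of dimension at most one.

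But $[c-c']$ is a general point of $\Sec(\BP C)$, which has dimension at least two. This contradicts Lemma \ref{l.affine}(2), and completes the proof of Theorem \ref{t.codim}. \qed

\section{Proof of Theorem \ref{t.strat}}\label{s.strat}

Recall that multiplicity is upper semicontinuous, is additive over the components of a germ of pure dimension, and equals $1$ exactly at nonsingular points. The next lemma is a weak form of a well-known consequence of equimultiplicity.

\begin{lemma}\label{l.cone}
Let $E'\subset E\subsetneq W$ be affine varieties and let $c$ be a nonsingular point of $E'$. Assume that $\mult_wE\geq\mult_cE$ for all $w\in E'$. Then the tangent cone $K$ of $E$ at $c$ satisfies $\dim(K+T_cE')\leq\dim E$.
\end{lemma}

\begin{proof}
Put $n=\dim E$ and $m=\mult_cE$. A general linear map $\phi:W\to\C^{n+1}$ sends the germ $(E,c)$, finitely and generically injectively, onto a hypersurface germ $\{h=0\}$ of multiplicity $m$. Such a map does not decrease multiplicities. So the derivatives of $h$ of order $m-1$ vanish on $\phi(E')$. It follows that the initial form of $h$ at $\phi(c)$ is invariant under translation by $\phi(T_cE')$. This form vanishes on $\phi(K)$, hence on $\phi(K+T_cE')$. As $\phi$ is general, the lemma follows.
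\end{proof}

Let $Y$ be as in Theorem \ref{t.strat}. Let $\sF$ be the finite set of invariant subvarieties that are closures of strata. It contains $Y$, and its members are nondegenerate. For $E,E'\in\sF$, the set $\{w\in E':\mult_wE\geq m\}$ is closed, invariant and a union of strata. So its components belong to $\sF$. In particular, a minimal member $S$ of $\sF$ is nonsingular. By Lemma \ref{l.smooth}, $A$ is of Euler type and $S=S_Q$.

\begin{proposition}\label{p.join}
We have $\sF=\{\sigma_1(S),\dots,\sigma_r(S)=Y\}$ for some $r$.
\end{proposition}

\begin{proof}
By induction on dimension, it suffices to show that each $E\in\sF$ other than $S$ is the join of $S$ with a smaller member of $\sF$. Write $\wh E=J(C)$ with $C\neq0$, and let $c\in C$ be general. Let $E'\subset E$ be a minimal member of $\sF$ containing $[c]$, and write $\wh{E'}=J(C')$. By minimality, $E'$ is nonsingular at $[c]$ and $\mult E\geq\mult_{[c]}E$ along $E'$. By Lemma \ref{l.J}(4), $E'\neq E$. Since $c$ is general and $\sF$ is finite,
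$$C\subset D:=\wh{E'}\cap Z=\overline{C'+R}.$$
The tangent cone of $\wh E$ at $c$ contains $\wh S$, because $c+\wh S\subset\wh E$. Moreover $T_c\wh{E'}$ contains the Zariski tangent space $T_cD\subset Z$. By Lemmas \ref{l.J} and \ref{l.cone},
$$\dim\wh S+\dim D\leq\dim(\wh S+T_cD)\leq\dim\wh E=\dim\wh S+\dim C.$$
So $C=D$, and $\wh E=\overline{\wh{E'}+\wh S}$ by Lemma \ref{l.J}(3).
\end{proof}

Let $\wt S$ and $L$ be as in Lemma \ref{l.smooth}. Write $K_i$ and $\wt K_i$ for the cones over $\sigma_i(S)$ and $\sigma_i(\wt S)$, with $K_0=0$. By Proposition \ref{p.join} and the defining properties of $\sF$,
\begin{equation}\label{e.const}
\mult K_i\ \text{ is constant on }\ K_j\setminus K_{j-1}\qquad(1\leq j\leq i\leq r).
\end{equation}

\begin{proposition}\label{p.inj}
The projection $\wt K_i\to K_i$ from $L$ is bijective for $i\leq r$.
\end{proposition}

\begin{proof}
We may assume $L\neq0$, so that $\wt S$ is in (i) or (ii). The case $i=1$ is clear. Let $i\geq2$ and assume the statement for $i-1$. Then $L$ meets $\wt K_{i-1}+\wt K_{i-1}$ only in $0$. This set contains $\wt K_i$ by Remark \ref{r.facts}(b). So $\wt K_i\to K_i$ is finite and surjective. By Lemma \ref{l.J}, $\wt K_i=J(\wt K_{i-1}\cap\wt Z)$. Hence the projection is injective on $\wt K_i\cap\{b\neq0\}$.

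Suppose that $w\in K_j\setminus K_{j-1}$ has two preimages, and choose one, $\wt w$, in $\wt K_j$. The germ $(K_i,w)$ is the union of the images of the germs of $\wt K_i$ at the preimages of $w$. These images have no common component, by generic injectivity. So the image $E$ of $(\wt K_i,\wt w)$ satisfies $\mult_wE<\mult_wK_i$. Let $w'$ be the image of a point of $\wt K_j$ near $\wt w$ with $b\neq0$. It has only one preimage, so $K_i=E$ near $w'$. Therefore
$$\mult_{w'}K_i=\mult_{w'}E\leq\mult_wE<\mult_wK_i.$$
Since $w'\in K_j\setminus K_{j-1}$, this contradicts \eqref{e.const}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.strat}]
The first assertion follows from Propositions \ref{p.join} and \ref{p.inj}. Let $Y$ be a hypersurface and suppose $L\neq0$. By Proposition \ref{p.inj} and Remark \ref{r.facts}(b), $L$ meets $\wt K_{r+1}\subset\wt K_r+\wt K_r$ only in $0$. So
$$\dim\wt K_{r+1}\leq\dim W=\dim\wt K_r+1.$$
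Palatini's lemma \cite[Section 1.2]{Ru} says that if $\dim\sigma_{r+1}\leq\dim\sigma_r+1$ for a nondegenerate variety, then $\sigma_{r+1}$ is the ambient space. Thus $\wt K_{r+1}$ contains $L$, a contradiction. Hence $L=0$, and $Y$ is one of the stated hypersurfaces by Remark \ref{r.facts}.

Conversely, each of these hypersurfaces is $\sigma_r(S)$ for a Veronese variety $S$ or a variety $S$ in (i). It therefore inherits the nonzero prolongations of $S$ \cite[Section 3]{FH12}. The automorphism group of $\wh S$ acts irreducibly on $W$, with finitely many orbits. The orbits in $Y$ form an equimultiple stratification, and each of them spans $\BP W$.
\end{proof}

\end{document}
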